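% Claude. Autonomous unpublished manuscript
\input amstex\documentstyle{amsppt}
\pagewidth{12.5cm}\pageheight{19cm}\magnification\magstep1
\topmatter
\title Lusztig's involution from its value at one point\endtitle
\abstract We give a short, self-contained proof of Lusztig's characterization of
the involution $\phi$ attached to the totally positive flag manifold, valid over
any semifield. We deduce his description, in terms of $\phi$, of the set which
indexes the canonical basis of an irreducible representation.\endabstract
\endtopmatter
\document

\define\ii{\bold i}
\define\cc{\bold c}
\define\CC{\bold C}
\define\NN{\bold N}
\define\RR{\bold R}
\define\ZZ{\bold Z}
\define\Ad{\operatorname{Ad}}

\subhead 1\endsubhead
In this paper we give a short proof of Lusztig's characterization
\cite{L23b, 10(a)} of the involution $\phi$ of \cite{L97}. The theorem is stated
in 6(a), for an arbitrary semifield as in \cite{L25, 3.2}. In no.7 we deduce the
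theorem \cite{L23b, 12(a)} on the indexing set of the canonical basis.

The known proof starts with $\phi$ already constructed. From \cite{L97} it takes
the fact that a certain equation between flags has a positive solution $\phi(u)$
(see also the inductive computation in \cite{L23a, \S4}), and the behaviour of
that solution under certain operators $T_{i,c}$. From \cite{FL97} it takes a
factorization of an exponential. Uniqueness is then deduced from the
connectedness of the graph defined by the $T_{i,c}$, see \cite{L23b, A2},
\cite{L24}. The proof of \cite{L23b, 12(a)} also depends on \cite{L97, 4.9}.

Our observation is that connectedness gives existence as well. In A3 we solve
the equation at one vertex of the graph. In A2 we carry a solution along an edge,
using that a M\"obius transformation which exchanges $0$ and $\infty$ has the form
$\xi\mapsto k/\xi$. A positive solution therefore exists everywhere, and it comes
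with a subtraction-free formula. None of the results quoted above is assumed. We
need only Matsumoto's theorem and textbook facts on semisimple groups \cite{S98},
chiefly the Bruhat decomposition.

\subhead 2\endsubhead
Fix a simply laced Cartan matrix $(a_{ij})_{i,j\in I}$ of finite type, with simple
roots $\alpha_i$, simple reflections $s_i$ and Weyl group $W$. Let $w_0$ be the
longest element of $W$ and $\nu$ its length. Define $i^!$ by
$w_0(\alpha_i)=-\alpha_{i^!}$. Let $\Cal I$ be the set of reduced words
$\ii=(i_1,\dots,i_\nu)$ for $w_0$. Each $i\in I$ occurs in every such word, begins
some of them and ends some of them.

For $\ii\in\Cal I$ the roots $\beta_k=s_{i_1}\dots s_{i_{k-1}}(\alpha_{i_k})$,
$1\le k\le\nu$, list the positive roots without repetition. Let $r_k$ be the
height of $\beta_k$. Define positive integers $q=(q_i)_{i\in I}$ by
$\sum_k\beta_k=\sum_iq_i\alpha_i$.

\subhead 3\endsubhead
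We recall the objects which enter the theorem. The semigroup $U_{\ge0}$ is
generated by symbols $i^a$ ($i\in I$, $a\in\RR_{>0}$), subject to
$$\gather i^ai^b=i^{a+b},\qquad i^aj^b=j^bi^a\quad(a_{ij}=0),\\
i^aj^bi^c=j^{bc/(a+c)}i^{a+c}j^{ab/(a+c)}\quad(a_{ij}=-1).\endgather$$
For $\ii\in\Cal I$ and $\cc\in\RR_{>0}^\nu$ put
$\ii^\cc=i_1^{c_1}\dots i_\nu^{c_\nu}$. By Matsumoto's theorem, two reduced words
for the same element are linked by braid moves, and the last two relations say how
$\cc$ changes under a move. So the set $U_{>0}$ of all $\ii^\cc$ does not depend on
$\ii$. The map $\cc\mapsto\ii^\cc$ is injective (the argument is recalled in A1);
we call $\cc$ the $\ii$-coordinates of $\ii^\cc$.

Let $u=\ii^\cc$, $i\in I$, $c\in\RR_{>0}$ and $p=(p_i)\in\RR_{>0}^I$.

If $i_1=i$, put $\ell_i(u)=c_1$, and let $T_{i,c}(u)$ be obtained by replacing
$c_1$ by $cc_1$.

If $i_\nu=i$, put $z_i(u)=c_\nu$.

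For any $\ii$, put $\chi_i(u)=\sum_{k;i_k=i}c_k$, and let $S_p(u)$ be obtained by
replacing each $c_k$ by $p_{i_k}c_k$.

Put $u(1)=i_1^{r_1}\dots i_\nu^{r_\nu}$ and $u(p)=S_p(u(1))$.

These definitions do not depend on the choice of $\ii$. For $\ell_i,T_{i,c},z_i$,
apply Matsumoto's theorem to $s_iw_0$ and $w_0s_i$. For the others, inspect a single
braid move; the heights involved in a move $iji\to jij$ have the form $a,a+c,c$, and
the move reverses them.

\subhead 4\endsubhead
A semifield is an abelian group $K$, written multiplicatively, with a commutative
and associative addition over which the product distributes. An expression is
subtraction-free if it is built from variables and $1$ by sums, products and
quotients. Such an expression can be evaluated in any semifield.

(a) {\it An identity between subtraction-free expressions which holds in $\RR_{>0}$
holds in every semifield.}

Indeed (compare \cite{BFZ96, 2.1.6}), the semifield axioms bring the two sides to the
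form $P/Q$ and $P'/Q'$, where $P,Q,P',Q'$ are nonzero polynomials with coefficients
in $\NN$. The hypothesis says that $PQ'$ and $P'Q$ are the same polynomial.

The coordinate changes in no.3 are subtraction-free. By (a) they glue copies of
$K^\nu$, one for each $\ii\in\Cal I$, to a single set $U_K$; we have
$U_{\RR_{>0}}=U_{>0}$. A map is called subtraction-free if it is so in some, hence
any, coordinates. Such maps make sense over every $K$. This applies to
$T_{i,c},z_i,\chi_i,S_p$ and $u(p)$, a positive integer being read as a sum of $1$'s.

\subhead 5\endsubhead
We need the connectedness of the graph in the following form.

(a) {\it There are $j_1,\dots,j_n$ in $I$ and subtraction-free functions
$\gamma_1,\dots,\gamma_n$ on $U_{>0}$ such that, for all $u\in U_{>0}$,}
$$u=T_{j_1,\gamma_1(u)}\dots T_{j_n,\gamma_n(u)}\,u(1).$$

As in \cite{L23b, A2}, the idea is to find a common right factor; see \cite{L24}
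for connectedness over other semifields. For $v\in U_{>0}$ we have
$$i^av=T_{i,c}(v),\qquad c=(a+\ell_i(v))/\ell_i(v).$$
Hence for $w,v\in U_{>0}$ one passes from $v$ to $wv$ by $\nu$ operators $T_{i,c}$
whose parameters are subtraction-free in $(w,v)$. One passes back in the same way,
since $T_{i,c}^{-1}=T_{i,c^{-1}}$. So it suffices to write $u=wv$, $u(1)=w'v$ with
$w,w',v\in U_{>0}$ subtraction-free in $u$.

Take any $w,w'\in U_{>0}$ and $i\in I$. Put $z=z_i(w)$, $z'=z_i(w')$ and
$a=zz'/(z+z')$. Then
$$z=z^2/(z+z')+a,\qquad z'={z'}^2/(z+z')+a.$$
Splitting the last coordinate accordingly gives $w=w_1i^a$ and $w'=w'_1i^a$, with
$w_1,w'_1\in U_{>0}$ subtraction-free in $(w,w')$. Now fix $\ii\in\Cal I$, start from
the pair $(u,u(1))$, and repeat this step for $i=i_\nu,\dots,i_1$. The factors split
off multiply to an element $v=i_1^{a_1}\dots i_\nu^{a_\nu}$ of $U_{>0}$. This proves
(a), with $n=2\nu$.

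\subhead 6\endsubhead
We can now state the theorem. Let $K$ be a semifield.

(a) {\it There is exactly one bijection $\phi:U_K\to U_K$ such that}

(i) $T_{i,c}\phi=\phi T_{i^!,c^{-1}}$ {\it for all $i\in I$, $c\in K$;}

(ii) $\phi(u(1))=u(q^{-1})$.

We prove at the same time:

(b) {\it The map $\phi$ is subtraction-free, $\phi^2=1$, and
$\chi_i(\phi(u))=z_i(u)^{-1}$ for all $i\in I$, $u\in U_K$.}

For instance, in type $A_2$ one has $u(1)=i^1j^2i^1$, $q=(2,2)$ and
$\phi(i^aj^bi^c)=j^{c/ab}i^{1/c}j^{1/b}$.

By 4(a), the identity 5(a) holds in $U_K$. So a map satisfying (i),(ii) must be
given by
$$\phi(u)=T_{j_1^!,\gamma_1(u)^{-1}}\dots T_{j_n^!,\gamma_n(u)^{-1}}\,u(q^{-1}).
\tag c$$
This proves uniqueness. We now define $\phi$ by (c); it is subtraction-free. By 4(a)
it is enough to check (i), (ii) and the two identities in (b) when $K=\RR_{>0}$.

In the Appendix we define a subset $R$ of $U_{>0}\times U_{>0}$ and prove, in
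A1, A2, A3, A4 respectively:

(R1) {\it $R$ is symmetric, and for each $u$ there is at most one $v$ with
$(u,v)\in R$.}

(R2) {\it If $(u,v)\in R$, then $(T_{i,c}u,T_{i^!,c^{-1}}v)\in R$ for all $i,c$.}

(R3) {\it $(u(1),u(q^{-1}))\in R$.}

(R4) {\it If $(u,v)\in R$, then $z_i(u)\chi_i(v)=1$ for all $i$.}

Start from (R3) and apply (R2) $n$ times. By 5(a) and (c) we obtain
$(u,\phi(u))\in R$ for every $u$. By (R1), $R$ is then the graph of $\phi$, and
$\phi^2=1$. In particular $\phi$ is bijective. Now (R2), (R3), (R4) are precisely
(i), (ii) and the last identity in (b). This proves (a) and (b).

\subhead 7\endsubhead
Let $K=\ZZ$, with $\min$ as sum and $+$ as product. Let $U_\NN\subset U_\ZZ$ consist
of the elements whose coordinates are all $\ge0$. For $\lambda\in\NN^I$ the set on the
left of (a) below indexes the canonical basis of the irreducible representation with
highest weight $\lambda$, by \cite{L90}. The equality (a) was conjectured in
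\cite{L19, 8.2(b)} and is \cite{L23b, 12(a)}.

(a) $\{x\in U_\NN;z_i(x)\le\lambda_i\text{ for all }i\}
=\{x\in U_\NN;S_\lambda\phi(x)\in U_\NN\}$.

Here $\chi_i(y)$ is the least of the coordinates $c_k$ of $y$ with $i_k=i$. So
$y\in U_\NN$ if and only if $\chi_i(y)\ge0$ for all $i$. By 6(b),
$$\chi_i(S_\lambda\phi(x))=\lambda_i+\chi_i(\phi(x))=\lambda_i-z_i(x),$$
and (a) follows.

The identity used here is, in substance, \cite{L23a, 1.10}. The description of such
indexing sets by inequalities on additive characters goes back to \cite{BK07}; see also
\cite{GS15}.

\head Appendix\endhead
\subhead A1\endsubhead
Let $G$ be the simply connected semisimple group over $\CC$ with Cartan matrix
$(a_{ij})$. Fix a pinning $(T,B^+,B^-,x_i,y_i)$, let $U^\pm$ be the unipotent radical
of $B^\pm$, and let $\dot w_0$ represent $w_0$. Let $\Omega$ be the automorphism of
$G$ which exchanges $x_i(a)$ and $y_i(a)$ for all $i,a$. The elements $x_i(a)$ satisfy
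the relations of no.3, by a computation with $3\times3$ matrices. So $i^a\mapsto x_i(a)$
and $i^a\mapsto y_i(a)$ define homomorphisms $u\mapsto u^+$ and
$u\mapsto u^-=\Omega(u^+)$ from $U_{\ge0}$ to $U^+$ and $U^-$.

For $c\ne0$ we have $x_i(c)\in B^-s_iB^-$ and $y_i(c)\in B^+s_iB^+$. The rule for
multiplying Bruhat cells therefore gives:

(a) {\it If $(i_1,\dots,i_m)$ is a reduced word for $w$ and all $c_k\ne0$, then}
$$x_{i_1}(c_1)\dots x_{i_m}(c_m)\in B^-wB^-,\qquad
y_{i_1}(c_1)\dots y_{i_m}(c_m)\in B^+wB^+.$$

As in \cite{L94, 2.7}, such a product determines its parameters. Indeed, if two of them
were equal but had different first parameters, then cancelling the first factor of one
of them would produce an element of both $B^-wB^-$ and $B^-s_{i_1}wB^-$. So the first
parameters agree, and we continue by induction. Thus $\cc\mapsto\ii^\cc$ is injective,
and so are the maps $u\mapsto u^\pm$ on $U_{>0}$.

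Put $X=\{g\in G;gB^+g^{-1}=B^-\}=B^-\dot w_0=\dot w_0B^+$, and define
$$R=\{(u,v)\in U_{>0}\times U_{>0};\ u^+(v^-)^{-1}\in X\}.$$
The condition means $(v^-)^{-1}B^+v^-=(u^+)^{-1}B^-u^+$. This is the equation by which
Lusztig defines $\phi$ (see \cite{L23b, A1}), so our $\phi$ is his.

The map $g\mapsto\Omega(g)^{-1}$ preserves $X$ and takes $u^+(v^-)^{-1}$ to
$v^+(u^-)^{-1}$. Hence $R$ is symmetric. If $(u,v)$ and $(u,v_1)$ are in $R$, then
$v^-(v_1^-)^{-1}\in B^+\cap U^-=\{1\}$, so $v=v_1$. This proves (R1).

\subhead A2\endsubhead
We prove (R2). Let $P$ be the parabolic subgroup generated by $B^-$ and $x_i(\CC)$.
Then $B^-\backslash P$ is a projective line with affine coordinate
$\xi\mapsto B^-x_i(\xi)$, and $P$ acts on it from the right by M\"obius transformations.
Put $j=i^!$. There is $\epsilon\in\CC^*$ such that
$\dot w_0y_j(\eta)=x_i(\epsilon\eta)\dot w_0$ for all $\eta\in\CC$.

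Let $(u,v)\in R$. Using words which begin with $i$ and $j$, write $u^+=x_i(a)g$ and
$v^-=y_j(b)g'$, where $a=\ell_i(u)$, $b=\ell_j(v)$. By A1(a),
$$g\in U^+,\quad g\notin B^-w_0B^-,\qquad g'\in U^-,\quad g'\notin B^+w_0B^+.\tag a$$
Consider the following condition on $(\xi,\eta)\in\CC^2$:
$$x_i(\xi)\,g\,{g'}^{-1}y_j(-\eta)\in X.\tag b$$
With $\pi=g\,{g'}^{-1}\dot w_0^{-1}$, it reads $B^-x_i(\xi)\pi=B^-x_i(\epsilon\eta)$.
It holds for $(\xi,\eta)=(a,b)$, so $\pi\in P$. Hence there is a M\"obius transformation
$\mu$ such that (b) is equivalent to $\eta=\mu(\xi)$.

If (b) held with $\xi=0$, we would have $g\in B^-\dot w_0y_j(\eta)g'\subset B^-w_0B^-$.
If it held with $\eta=0$, we would have
$g'\in B^+\dot w_0^{-1}x_i(\xi)g\subset B^+w_0B^+$. Both are excluded by (a). Thus
$\mu(0)=\infty$ and $\mu^{-1}(0)=\infty$. Since $\mu(a)=b$, it follows that
$\mu(\xi)=ab/\xi$. So (b) holds for $(\xi,\eta)=(ca,c^{-1}b)$, and this is (R2).

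\subhead A3\endsubhead
We prove (R3). Let $x_i(a)=\exp(ae_i)$, $y_i(a)=\exp(af_i)$ and $h_i=[e_i,f_i]$. As in
\cite{L23b, A1}, consider
$$E=\sum_iq_ie_i,\qquad F=\sum_if_i,\qquad\rho=\tfrac12\sum_iq_ih_i.$$
Since $\rho$ is half the sum of the positive coroots, $\alpha_i(\rho)=1$ for all $i$.
Hence $\beta_k(\rho)=r_k$, $w_0\rho=-\rho$, and the centralizer of $\rho$ in $G$ is $T$.
Moreover $[\rho,E]=E$, $[\rho,F]=-F$, $[E,F]=2\rho$. From these relations, in the adjoint
action,
$$-\rho@>\exp(-F)>>F-\rho@>\exp(E)>>F+\rho@>\exp(-F)>>\rho.\tag a$$
So $\exp(-F)\exp(E)\exp(-F)\in T\dot w_0$, and therefore
$$\exp(E)\exp(F)^{-1}\in X.\tag b$$

It remains to show that
$$u(1)^+=\exp(E),\qquad u(q^{-1})^-=\exp(F).\tag c$$
This is the factorization of \cite{FL97}. We include a proof, without any claim of
novelty. For $h\in\operatorname{Lie}(T)$ and $a\in\CC$ we have
$$\Ad(x_i(a))(F+h)=F+h+ah_i-a(a+\alpha_i(h))e_i.$$
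For $a=-\alpha_i(h)$ the right side is $F+s_ih$. (This identity is familiar from
birational Weyl group actions; compare \cite{NY01}.) Apply it for $k=1,\dots,\nu$ in turn,
with $i=i_k$ and $h=s_{i_{k-1}}\dots s_{i_1}\rho$, so that
$\alpha_i(h)=\beta_k(\rho)=r_k$. We find that
$$(u(1)^+)^{-1}=x_{i_\nu}(-r_\nu)\dots x_{i_1}(-r_1)$$
takes $F+\rho$ to $F+w_0\rho=F-\rho$. By the middle arrow of (a), the element
$(u(1)^+)^{-1}\exp(E)$ of $U^+$ centralizes $F-\rho$. By the first arrow, the centralizer
of $F-\rho$ is a torus. A unipotent element of a torus is $1$, so the first equality in
(c) holds.

Composing $\Omega$ with conjugation by a suitable element of $T$ gives an automorphism of
$G$ which takes $x_i(a)$ to $y_i(a/q_i)$ for all $i,a$. It turns the first equality in (c)
into the second. Now (R3) follows from (b) and (c).

\subhead A4\endsubhead
We prove (R4). Let $(u,v)\in R$, $z=z_i(u)$, $\chi=\chi_i(v)$. By A1(a),
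$u^+x_i(-z)\in B^-w_0s_iB^-$.

Let $N\subset U^-$ be the unipotent radical of the group $P$ of A2. It is normalized by
$x_i(\CC)$ and $y_i(\CC)$, and it contains $y_j(\CC)$ for all $j\ne i$. Hence
$v^-\in y_i(\chi)N$, and
$$u^+x_i(-z)\in\dot w_0B^+v^-x_i(-z)\subset\dot w_0B^+y_i(\chi)x_i(-z)N.$$
The element $y_i(\chi)x_i(-z)$ is the image of the matrix
$\left(\smallmatrix1&-z\\ \chi&1-\chi z\endsmallmatrix\right)$ of $SL_2(\CC)$. If
$\chi z\ne1$, this matrix is an upper triangular matrix times a lower unitriangular one.
Then $u^+x_i(-z)\in\dot w_0B^+U^-\subset B^-w_0B^-$, a contradiction. So $\chi z=1$.
This proves (R4), and the proof of 6(a), 6(b) and 7(a) is complete.

\widestnumber\key{BFZ96}
\Refs
\ref\key{BFZ96}\by A. Berenstein, S. Fomin and A. Zelevinsky\paper Parametrizations of
canonical bases and totally positive matrices\jour Adv. Math.\vol122\yr1996\pages49--149
\endref
\ref\key{BK07}\by A. Berenstein and D. Kazhdan\paper Geometric and unipotent crystals II:
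from unipotent bicrystals to crystal bases\jour Contemp. Math.\vol433\yr2007\pages13--88
\endref
\ref\key{FL97}\by C. K. Fan and G. Lusztig\paper Factorization of certain exponentials in
Lie groups\inbook Algebraic groups and Lie groups, ed. G. I. Lehrer\publ Cambridge
U. Press\yr1997\endref
\ref\key{GS15}\by A. Goncharov and L. Shen\paper Geometry of canonical bases and mirror
symmetry\jour Invent. Math.\vol202\yr2015\pages487--633\endref
\ref\key{L90}\by G. Lusztig\paper Canonical bases arising from quantized enveloping
algebras\jour J. Amer. Math. Soc.\vol3\yr1990\pages447--498\endref
\ref\key{L94}\by G. Lusztig\paper Total positivity in reductive groups\inbook Lie theory
and geometry\bookinfo Progr. in Math. 123\publ Birkh\"auser\yr1994\pages531--568\endref
\ref\key{L97}\by G. Lusztig\paper Total positivity and canonical bases\inbook Algebraic
groups and Lie groups, ed. G. I. Lehrer\publ Cambridge U. Press\yr1997\pages281--295\endref
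\ref\key{L19}\by G. Lusztig\paper Total positivity in reductive groups, II\jour Bull. Inst.
Math. Acad. Sin.\vol14\yr2019\pages403--459\endref
\ref\key{L23a}\by G. Lusztig\paper The quantum group $\dot U$ and flag manifolds over the
semifield $\bold Z$\jour Bull. Inst. Math. Acad. Sin.\vol18\yr2023\pages235--267\endref
\ref\key{L23b}\by G. Lusztig\paper From Weyl groups to semisimple groups\jour Represent.
Theory\vol27\yr2023\pages51--61\finalinfo arXiv:2112.03861\endref
\ref\key{L24}\by G. Lusztig\paper Half circles on flag manifolds over a semifield\jour Bull.
Inst. Math. Acad. Sin.\vol19\yr2024\pages1--13\endref
\ref\key{L25}\by G. Lusztig\paper Canonical bases in Lie theory and total positivity\jour
arXiv:2508.01795\endref
\ref\key{NY01}\by M. Noumi and Y. Yamada\paper Birational Weyl group action arising from a
nilpotent Poisson algebra\inbook Physics and combinatorics 1999\publ World Scientific\yr2001
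\endref
\ref\key{S98}\by T. A. Springer\book Linear algebraic groups\bookinfo second edition\publ
Birkh\"auser\yr1998\endref
\endRefs
\enddocument
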